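\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{statement}{The ADKU Statement}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title[Equilibria with Bads, Production and Externalities]{Equilibria in Large Markets with Bads, Production and Externalities: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

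\begin{document}

\begin{abstract}
Anderson, Duanmu, Khan and Uyanik use nonstandard analysis to derive an existence theorem for economies with a measure space of consumers, bads, production and externalities. We show by two examples that the theorem is false as stated. It needs two amendments: the desirability of goods must survive passage to limits of preferences, and firms must have convex technologies when their individual plans affect preferences. Neither amendment can be omitted. With these two, and no other added hypothesis, we give a short standard proof, consisting of one fixed point argument and a limit taken at a single consumer.
\end{abstract}

\maketitle

\noindent{\it Key Words:} bads, production, externalities, measure space of consumers, existence of equilibrium, price floor

\section{Introduction}

In an economy with a continuum of consumers, a bad can destroy competitive equilibrium. \citet{hara} showed that its consumption may pile up on an ever smaller group, so that no integrable allocation clears the market. \citet{adku}, henceforth ADKU, propose to bound each consumer's capacity for bads by an integrable function, while leaving the consumption of goods unbounded. Their main result, Theorem 2, asserts that an equilibrium without free disposal then exists, even when preferences depend on prices, on the whole allocation and on every firm's plan. Their argument transfers a finite existence theorem to a hyperfinite economy and passes to a Loeb economy. It returns to the original economy through a set-valued Lusin theorem and martingale convergence. We know of no other proof.

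This paper gives a short standard proof, but of a corrected statement. \emph{The theorem cannot be proved exactly as ADKU state it, because it is false}: Examples \ref{ex1} and \ref{ex2} satisfy all of its hypotheses and have no equilibrium. Our Theorem \ref{main} has the same model and the same conclusion, with two amendments to the hypotheses:
\begin{enumerate}[leftmargin=*]
\item \emph{Uniform desirability:} ADKU require each good to be strictly desired by some group of consumers at all nearly feasible states. We require it at feasible states and for limits of the preferences that arise there. Their proof uses this property, but their hypotheses do not imply it.\footnote{Conditions of this kind have precedents. The closest we know is the uniform tightness condition of \citet[Section 3.1, item (7)]{hswy}, who treat nonconvex preferences under a social anonymity condition, with nonnegative prices. \citet{ct} also impose a compactness condition on externalities when consumption sets are unbounded. For further existence results with externalities, see \citet{nz} and \citet{balder}.} It holds automatically when externalities arise only from bads, production, prices and the total consumption of goods by finitely many groups (Proposition \ref{auto}).
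\item \emph{Convex firms or aggregate externalities:} ADKU assume convexity only of the aggregate production set. This suffices when preferences depend on production through its aggregate. Otherwise we require each production set to be convex.
\end{enumerate}
Each example violates just one amendment, so neither can be omitted.

The proof takes place in the original economy and has three steps:\footnote{Several devices are borrowed. Prices in the unit ball with the income supplement $1-|p|$ are due to \citet{bergstrom}. Fixed points in weakly compact sets of integrable selections go back to \citet{schmeidler}; see also \citet{kv} and \citet{ct}. Pricing demand by projecting it on the production set goes back to \citet{mckenzie}. The bound on feasible production and the convexification of firms follow \citet{debreu59}, and our demand correspondence is a variant of the quasi-demand of \citet{debreu62}. Keeping prices away from zero and then showing that the restriction does not bind is classical; see \citet{hildenbrand}. Our contribution is to combine these so that externalities are evaluated at an exactly feasible state.}
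\begin{enumerate}[leftmargin=*]
\item Charge consumers at least $\delta>0$ for every good. Budget sets become integrably bounded, and a fixed point theorem yields a feasible state (Lemma \ref{floor}).
\item Let $\delta$ tend to zero, and follow the choices of one consumer to show that for some $\delta$ the floor does not bind.
\item Check that the fixed point for this $\delta$ is already an equilibrium.
\end{enumerate}
In particular, the equilibrium is not obtained as a limit of allocations. We use no existence theorem for economies or games, and no lemma of ADKU.

\section{Problematic Steps in the Existing Proof}

\subsection{Limits of Monotone Preferences}
To show that their hyperfinite equilibrium allocation is S-integrable, ADKU (Appendix B.4) use the claim that the preferences strongly monotone in a given commodity form a compact set. This set is not closed. The preferences with utility $a_1+a_2/n$ are strongly monotone in commodity 2, and their limit ignores that commodity. Continuity of the externality does not help, since the feasible allocations need not form a weakly compact set. A good can therefore lose its appeal as its consumption becomes concentrated, which is what happens in Example \ref{ex1}.

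\subsection{Nonconvex Firms with Production Externalities}
Without externalities one may convexify each firm, find an equilibrium, and then divide aggregate production anew among the original firms. When consumers care which firm produces what, the last operation changes their preferences. Example \ref{ex2} shows that existence can then fail with a single consumer. It thus also contradicts ADKU's Theorem 1, the finite result that their proof transfers.

\section{Two Examples of Equilibrium Non-existence}

Both examples have two goods, and every consumer has consumption set $\R^2_+$ and an equal share in every firm.\footnote{ADKU allow the number of bads to be zero. To have one, add a commodity with consumption range $[0,2]$ and endowment $1$ that enters neither utility nor production. Its price must be zero in equilibrium, since otherwise everybody demands $0$ or everybody demands $2$. The arguments are then unchanged.} Remark \ref{verify} checks ADKU's hypotheses.

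\begin{example}\label{ex1}
The consumers form the Lebesgue unit interval, each has endowment $(1,1)$, and the only firm has production set $\{0\}$. At the allocation $x$, consumer $\omega$ has utility
\[
u_\omega(a)=a_1+(2-\omega)\,\kappa(x)\,a_2,\qquad \kappa(x)=\int_0^1\tau\,x_2(\tau)\,d\tau .
\]
Suppose there is an equilibrium. Then $\int x_2=1$, so $\kappa(x)>0$ and both prices are positive. Put $\rho=p_2/p_1$. Consumers with $(2-\omega)\kappa(x)>\rho$ buy $(1+\rho)/\rho$ units of good 2, and those with the reverse inequality buy none. By market clearing, the buyers form the interval $[0,t)$, where $t=\rho/(1+\rho)\in(0,1)$, and each buys $1/t$. Hence $\kappa(x)=t/2$. Consumer $t$ is indifferent between the goods, so
\[
\rho=(2-t)\,\frac t2<t=\frac{\rho}{1+\rho}<\rho ,
\]
a contradiction.
\end{example}

\begin{example}\label{ex2}
There is one consumer, or a continuum of identical ones, with endowment $(3,3)$. Let $v=(-1,1)$. Two firms have production sets $Y_1=\{0,v\}$ and $Y_2=\{\tau v:0\le\tau\le1\}$, whose sum is the segment from $0$ to $2v$. Utility is $a_1+\alpha a_2$, where $\alpha=2$ if firm 1 chooses $0$ and $\alpha=1/2$ if it chooses $v$.

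In an equilibrium both prices are positive, and feasibility forces both goods to be consumed. Hence $p_2/p_1=\alpha$ and $p\cdot v=p_1(\alpha-1)$. So $v$ is profitable if firm 1 chooses $0$, and makes a loss if firm 1 chooses $v$. In neither case does the firm maximize profit.
\end{example}

\section{The Production Model}

We use ADKU's model. Write $|\cdot|$ for the Euclidean norm on $\R^\ell$ and $\one_h$ for the $h$-th unit vector. Let $\Delta=\{p\in\R^\ell:\|p\|_1=1\}$, and put $\hat p=p/\|p\|_1$ for $p\ne0$.

\begin{definition}
A \emph{preference} is a pair $(X,\succ)$, where $X\subset\R^\ell_+$ is closed and convex and $\succ$ is an asymmetric relation on $X$ that is open in $X\times X$. The set of preferences is $\cP$. Its subset $\cP_H^-$ consists of those that are transitive, negatively transitive ($b\succ a$ implies $b\succ a'$ or $a'\succ a$, for each $a'\in X$) and convex (each set $\{b:b\succ a\}$ is convex). Its subset $M_h$ consists of those that are \emph{strongly monotone in $h$}: $a+\eta\one_h\succ a$ whenever $\eta>0$ and both bundles lie in $X$.
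\end{definition}

Identify $(X,\succ)$ with the closed set $\{(b,a)\in X\times X:b\not\succ a\}$. The topology of closed convergence then makes $\cP$ compact and metrizable \citep[see][]{hildenbrand}. By the definition of closed convergence, if $(X_n,\succ_n)\to(X,\succ)$, then $X$ is the set of limits of sequences $a_n\in X_n$, and
\begin{equation}\label{open}
X_n\ni a_n\to a,\quad X_n\ni b_n\to b,\quad b\succ a
\quad\Longrightarrow\quad b_n\succ_n a_n\ \text{ for large }n.
\end{equation}

\begin{definition}
An \emph{economy} consists of the following, where $L^1_+=L^1(\Omega,\R^\ell_+)$:
\begin{enumerate}[(i),leftmargin=*]
\item a probability space $(\Omega,\mathcal B,\mu)$ of consumers, possibly with atoms;
\item nonempty closed convex consumption sets $X_\omega\subset\R^\ell_+$, measurable in $\omega$, and an endowment $e\in L^1_+$, with $\bar e=\int e$;
\item a finite set $J$ of firms with nonempty production sets $Y_j\subset\R^\ell$, with $Y=\prod_jY_j$ and $\bar Y=\sum_jY_j$;
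\item integrable shares $\theta_{\omega j}\ge0$ with $\int\theta_{\omega j}\,\mu(d\omega)=1$ for each $j$;
\item preference maps $P_\omega:L^1_+\times Y\times\Delta\to\cP$, such that $P_\omega(x,y,p)$ has consumption set $X_\omega$ and is measurable in $\omega$ for each $(x,y,p)$.\footnote{ADKU record measurability in $\omega$ as part of their model in their Appendix B.2.}
\end{enumerate}
\end{definition}

The income of consumer $\omega$ is $w_\omega(y,p)=p\cdot e(\omega)+\sum_j\theta_{\omega j}\,p\cdot y_j$. The set $\cF$ of \emph{feasible} pairs consists of the $(x,y)\in L^1_+\times Y$ with $x(\omega)\in X_\omega$ almost everywhere and $\int x=\bar e+\sum_jy_j$. The larger set $\cO_\epsilon$ consists of all $(x,y)\in L^1_+\times Y$ with $|\int x-\bar e-\sum_jy_j|<\epsilon$.

\begin{definition}
An \emph{equilibrium} is a triple $(x,y,p)\in\cF\times\Delta$ such that each $y_j$ maximizes $p\cdot z$ over $z\in Y_j$ and, for almost all $\omega$, we have $p\cdot x(\omega)\le w_\omega(y,p)$, while every bundle preferred to $x(\omega)$ under $P_\omega(x,y,p)$ costs more than $w_\omega(y,p)$.
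\end{definition}

\section{Main Results}

The next four assumptions are ADKU's, with their numbering. Put $W_\omega=X_\omega-\sum_j\theta_{\omega j}Y_j$.

\begin{assumption}\label{survival}
There are a set $\Omega_0$ of positive measure and a commodity $s$ such that:
\begin{enumerate}[(i),leftmargin=*]
\item for $\omega\in\Omega_0$, $e(\omega)$ is an interior point of $W_\omega$;
\item for $\omega\in\Omega_0$, $X_\omega$ is unbounded in coordinate $s$ and $P_\omega$ has values in $M_s$; and for almost all $\omega\in\Omega$, $e(\omega)+\eta\one_s\in W_\omega$ for all $\eta$ in a neighborhood of $0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{polish}
$\Omega$ is a Polish space and $\mathcal B$ is its Borel $\sigma$-algebra.
\end{assumption}

\begin{assumption}\label{bads}
For some $0\le k\le\ell$:
\begin{enumerate}[(i),leftmargin=*]
\item $X_\omega=C_\omega\times\R_+^{\ell-k}$ for all $\omega$, where $C_\omega\subset\R^k_+$;
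\item there is an integrable $\psi:\Omega\to\R^k_+$ with $a\le\psi(\omega)$ for all $a\in C_\omega$;
\item for each $h>k$ there is $\epsilon_h>0$ such that $P_\omega(\cO_{\epsilon_h}\times\Delta)\subset M_h$ for a set of $\omega\in\Omega_0$ of positive measure.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{weak}
Each $P_\omega$ is continuous when $L^1_+$ carries the weak topology.
\end{assumption}

Commodities $h\le k$ are \emph{bads} and commodities $h>k$ are \emph{goods}. Commodity $s$ is a good, because each $C_\omega$ is bounded. Theorem 2 of ADKU is the following assertion.

\begin{statement}
An economy has an equilibrium if it satisfies Assumptions \ref{survival}--\ref{weak} and:
\begin{enumerate}[(a),leftmargin=*]
\item $P_\omega$ has values in $\cP_H^-$ for almost all $\omega$;
\item there is $\epsilon>0$ such that, for almost all $\omega$ and all $(x,y)\in\cO_\epsilon$ with $x(\omega)\in X_\omega$, some $u\in X_\omega$ is preferred to $x(\omega)$ under $P_\omega(x,y,p)$ for every $p\in\Delta$;
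\item each $Y_j$ is closed, $\bar Y$ is closed and convex, and $\bar Y\cap(-\bar Y)=\bar Y\cap\R^\ell_+=\{0\}$.
\end{enumerate}
\end{statement}

\begin{remark}\label{verify}
Both examples satisfy these hypotheses, with $k=0$, $s=1$ and $\Omega_0=\Omega$. Endowments are strictly positive, $0\in Y_j$, and (c) is clear. For $\alpha\ge0$, the preference with utility $a_1+\alpha a_2$ lies in $\cP_H^-\cap M_1$, depends continuously on $\alpha$, and lies in $M_2$ if $\alpha>0$. In (b) take $u=x(\omega)+\one_1$. In Example \ref{ex1}, $\kappa$ is weakly continuous, and it is positive on $\cO_{1/2}$ because $\int x_2>1/2$ there. In Example \ref{ex2}, $\alpha$ is positive and continuous on $Y$. Hence the ADKU Statement is false.
\end{remark}

The two amendments are:
\begin{enumerate}[leftmargin=2.5em]
\item[(U)] For each good $h$ there is a set $\Omega_h\subset\Omega_0$ of positive measure such that, for $\omega\in\Omega_h$, the closure of $P_\omega(\cF\times\Delta)$ in $\cP$ is contained in $M_h$.
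\item[(C)] Either every $Y_j$ is convex, or every $P_\omega(x,y,p)$ depends on $y$ only through $\sum_jy_j$.
\end{enumerate}

\begin{theorem}\label{main}
An economy that satisfies the hypotheses of the ADKU Statement, together with {\rm(U)} and {\rm(C)}, has an equilibrium in which every good has a positive price.
\end{theorem}

\begin{remark}
We comment on the hypotheses.
\begin{enumerate}[leftmargin=*]
\item Example \ref{ex1} satisfies (C). Example \ref{ex2} satisfies (U), since only two preferences occur in it. So the theorem fails if either amendment is deleted.
\item If $M_h$ were closed, (U) would follow from Assumption \ref{bads}(iii). In our proof (U) replaces that assumption. The monotonicity in Assumption \ref{survival}(ii) is not used either.
\item Condition (b) is used only at feasible pairs, and $u$ may depend on $p$. As in ADKU, local nonsatiation is not assumed.
\end{enumerate}
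\end{remark}

In the first case of the next result, (U) follows from ADKU's own hypotheses, although preferences may depend on the entire allocation of bads, on all production plans and on prices. The second case puts no restriction on the channel of the externality.\footnote{Compare the sufficient conditions for uniform tightness in \citet[Section 3.1]{hswy}.}

\begin{proposition}\label{auto}
Under the hypotheses of the ADKU Statement, each of the following implies {\rm(U)}.
\begin{enumerate}[(i),leftmargin=*]
\item There is a finite measurable partition of $\Omega$ such that, for $\omega\in\Omega_0$, $P_\omega(x,y,p)$ depends on the goods coordinates of $x$ only through their integrals over the cells. This holds in particular if $\Omega$ is finite.
\item For each good $h$, and each $\omega$ in a subset of $\Omega_0$ of positive measure, there is $\beta>0$ such that every preference in $P_\omega(\cF\times\Delta)$ has a $1$-Lipschitz utility function $u$ with $u(a+\eta\one_h)\ge u(a)+\beta\eta$ for all $a\in X_\omega$ and $\eta>0$.
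\end{enumerate}
\end{proposition}

\section{Sketch of the Proof}

The complete proof is in Appendix \ref{proofs}. Here we explain the purpose of each device.
\begin{enumerate}[leftmargin=*]
\item Firms face a price $p$ in the unit ball. Consumers pay a price $q$, obtained by raising the price of each good to at least $\delta$. This confines demand to a weakly compact set. It also makes $q\neq0$, so that price-dependent preferences are defined even when $p=0$.
\item The market projects aggregate net demand on the production set, enlarged to allow disposal of goods, and announces a supporting price. Firms therefore maximize profit over their entire production sets.
\item Consumers receive the supplement $1-|p|$. Since $q\ge p$, their budget constraints force net demand to equal its projection at a fixed point. The disposed goods are added to the allocation when externalities are evaluated, so preferences are those of a feasible state.
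\item If the floor binds for all $\delta=1/n$, the price of some good tends to zero along a subsequence. By Fatou's lemma, some consumer who desires that good makes bounded choices along a further subsequence. This contradicts (U).
\item When the floor does not bind, $q=p$ and nothing is disposed of. Nonsatiation then forces the supplement to vanish.
\end{enumerate}

\section{Concluding Remarks}

An integrable bound on bads does restore existence in large economies with production and externalities, as ADKU propose, provided that (U) and (C) hold. Example \ref{ex1} shows why the bound alone is not enough: with externalities, the concentration of consumption that Hara found for a bad can occur for a good. Once (U) excludes this, an equilibrium can be found directly as a fixed point on the given space of consumers.

\appendix

\section{Equilibrium Existence}\label{proofs}

Besides Fatou's lemma for real functions, we use four textbook facts \citep[see][]{ab,ds}.
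\begin{enumerate}[(F1),leftmargin=*]
\item (Kakutani--Fan--Glicksberg) A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point.
\item For integrable $\gamma\ge0$, the set $\{f\in L^1_+:|f|\le\gamma\text{ a.e.}\}$ is weakly compact. It is weakly metrizable if $L^1$ is separable, as it is under Assumption \ref{polish}.
\item (Mazur) If $f_n\to f$ weakly in $L^1$, there are $\tilde f_n\in\operatorname{conv}\{f_i:i\ge n\}$ with $\tilde f_n\to f$ almost everywhere.
\item (Aumann) A correspondence from a probability space to $\R^\ell$ with nonempty values and measurable graph has a measurable almost everywhere selection.
\end{enumerate}

\subsection{Production}

\begin{lemma}\label{compact}
Under {\rm(c)}, the set $\{y\in Y:\sum_jy_j\ge v\}$ is compact for every $v\in\R^\ell$.
\end{lemma}

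\begin{proof}
The set is closed. If it is unbounded, it contains a sequence $y^n$ with $1\le|y^n|\to\infty$ and $y^n/|y^n|\to z\ne0$. Since $\bar Y$ is convex and contains $0$, for each $I\subset J$ it contains
\[
\frac1{|y^n|}\Big(\sum_{j\in I}y^n_j+\sum_{j\notin I}y^1_j\Big).
\]
Being closed, it contains the limit $\sum_{j\in I}z_j$. For $I=J$ this limit is nonnegative, hence zero. Taking $I=\{j\}$ and $I=J\setminus\{j\}$ now gives $z_j\in\bar Y\cap(-\bar Y)=\{0\}$ for every $j$, a contradiction.
\end{proof}

\emph{It suffices to prove Theorem \ref{main} when every $Y_j$ is convex.} In the other case of (C), regard $P_\omega$ as a function of $(x,\sum_jy_j,p)$. It is continuous as such, since by Lemma \ref{compact} any net in $Y$ whose sums converge has a convergent subnet. Replace each $Y_j$ by its closed convex hull. This leaves $\bar Y$ unchanged and enlarges $W_\omega$, so all hypotheses persist. Given an equilibrium $(x,y,p)$ of the new economy, choose $y'$ in the original $Y$ with the same sum as $y$. The inequalities $p\cdot y'_j\le p\cdot y_j$ add up to an equality, so each is an equality. Profits, incomes and preferences are thus the same at $y'$, and $(x,y',p)$ is an equilibrium of the original economy.\footnote{If $P_\omega$ is given as a continuous function of aggregate production, this reduction does not need the $Y_j$ to be closed. It therefore covers the variant in the footnote to ADKU's Theorem 2.}

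Assume, then, that the $Y_j$ are convex. Put
\[
D=\{0\}^k\times\R_+^{\ell-k},\qquad T=\bar Y-D,\qquad
Z_R=\Big\{(y,r)\in Y\times D:\Big|\sum_jy_j-r\Big|\le R\Big\}.
\]
On $Z_R$ the sum $\sum_jy_j$ is bounded below, so $Z_R$ is compact by Lemma \ref{compact}. Hence $T$ is closed. Both sets are convex, and $0\in T$. The lemma also gives a constant $c$ with $|y_j|\le c$ for all $(x,y)\in\cF$ and all $j$.

We use the sets $W_\omega$ through the following observation. If each $y_j$ maximizes profit at $p$, then
\begin{equation}\label{cheap}
e(\omega)+v\in W_\omega\quad\Longrightarrow\quad p\cdot b\le w_\omega(y,p)+p\cdot v\ \text{ for some }b\in X_\omega .
\end{equation}
Indeed, some $b\in X_\omega$ has the form $e(\omega)+v+\sum_j\theta_{\omega j}y'_j$ with $y'\in Y$.

\subsection{Demand}

For $P=(X,\succ)\in\cP$, $q\in\R^\ell$ and $m\in\R$, let
\[
\xi(P,q,m)=\{a\in X:\ q\cdot a\le m,\ \text{ and }\ q\cdot a=m\le q\cdot b\ \text{ whenever }b\succ a\}.
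\]
This is quasi-demand, with the added rule that a consumer who is not satiated spends her whole income.

\begin{lemma}\label{demand}
The correspondence $\xi$ has closed graph. If $P\in\cP_H^-$ and the budget set $\{a\in X:q\cdot a\le m\}$ is nonempty and compact, then $\xi(P,q,m)$ is nonempty and convex.
\end{lemma}

\begin{proof}
Let $a_n\in\xi(P_n,q_n,m_n)$ and $(a_n,P_n,q_n,m_n)\to(a,P,q,m)$. Then $a\in X$ and $q\cdot a\le m$. If $b\succ a$, choose $b_n\in X_n$ tending to $b$. By \eqref{open}, $q_n\cdot a_n=m_n\le q_n\cdot b_n$ for large $n$, so $q\cdot a=m\le q\cdot b$. Thus the graph is closed.

For $P\in\cP_H^-$ and $a''$ on a segment $[a,a']\subset X$, we have
\begin{equation}\label{segment}
b\succ a''\quad\Longrightarrow\quad b\succ a\ \text{ or }\ b\succ a'.
\end{equation}
Otherwise negative transitivity gives $a\succ a''$ and $a'\succ a''$, and convexity gives $a''\succ a''$.

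The budget set has a maximal element $a$. If not, finitely many of the open sets $\{a:b\succ a\}$, with $b$ in the budget set, would cover it, and $\succ$ would have a cycle. If $a$ is a satiation point, that is, if nothing in $X$ is preferred to it, then $a\in\xi$. Otherwise take $u\succ a$. Then $q\cdot u>m$, so some $a''\in[a,u]$ costs exactly $m$. By \eqref{segment} and transitivity, $b\succ a''$ implies $b\succ a$, hence $q\cdot b>m$. So $a''\in\xi$.

If every point of $\xi$ costs exactly $m$, convexity follows from \eqref{segment}. Suppose instead that some $a_0\in\xi$ costs less, so that it is a satiation point. Then every $a\in\xi$ is one too: $b\succ a$ would give $a_0\succ a$ by negative transitivity, and hence $q\cdot a_0\ge m$. So $\xi$ is the set of affordable satiation points, which is convex by \eqref{segment}.
\end{proof}

\subsection{The Fixed Point}

Let $Q=\{p\in\R^\ell:|p|\le1,\ p_h\ge0\text{ for }h>k\}$. Given $\delta\in(0,1]$ and $p\in Q$, define the consumer price $q$ by
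\[
q_h=p_h\quad(h\le k),\qquad q_h=\max\{p_h,\delta\}\quad(h>k).
\]
Then $q\ge p$, and $q\ne0$ because there is at least one good. We identify $r\in D$ with a constant function on $\Omega$.

\begin{lemma}\label{floor}
For each $\delta\in(0,1]$ there is $(x,y,r,p)\in L^1_+\times Y\times D\times Q$ such that:
\begin{enumerate}[(i),leftmargin=*]
\item each $y_j$ maximizes profit at $p$, and $p\cdot r=0$;
\item $(x+r,y)\in\cF$;
\item $x(\omega)\in\xi\big(P_\omega(x+r,y,\hat q),\,q,\,w_\omega(y,p)+1-|p|\big)$ for almost all $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The domain.} Define the integrable function $g(\omega)=1+|\psi(\omega)|+|e(\omega)|+c\sum_j\theta_{\omega j}$. For $p\in Q$ let $\underline w_\omega(p)=\min\{p\cdot a:a\in X_\omega\}$. The minimum is attained on the compact set $C_\omega\times\{0\}$, where $p$ and $q$ assign the same cost. So $\underline w_\omega(p)$ is continuous in $p$, measurable in $\omega$, and at most $g(\omega)$. Give consumer $\omega$ the income
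\[
m_\omega(y,p)=\max\big\{\underline w_\omega(p),\ \min\{w_\omega(y,p),g(\omega)\}\big\}+1-|p|.
\]
Then $\underline w_\omega\le m_\omega\le2g(\omega)$, so the closed set $\{a\in X_\omega:q\cdot a\le m_\omega\}$ is nonempty. Its elements satisfy $\delta\sum_{h>k}a_h\le m_\omega+|\psi(\omega)|\le3g(\omega)$, and hence $|a|\le4g(\omega)/\delta$. Put
\[
K=\{x\in L^1_+:|x|\le4g/\delta\text{ a.e.}\},\qquad R=|\bar e|+\frac4\delta\int g,\qquad S=K\times Z_R\times Q.
\]
With the weak topology on $K$, the nonempty convex set $S$ is compact and metrizable by (F2).

\emph{The consumers.} For $\sigma=(x,y,r,p)\in S$ let
\begin{align*}
\xi_\omega(\sigma)&=\xi\big(P_\omega(x+r,y,\hat q),\,q,\,m_\omega(y,p)\big),\\
\Phi(\sigma)&=\{f\in K:f(\omega)\in\xi_\omega(\sigma)\text{ a.e.}\}.
\end{align*}
The three arguments of $\xi$ are continuous in $\sigma$ and measurable in $\omega$. By Lemma \ref{demand}, $\xi_\omega(\sigma)$ therefore has closed graph in $\sigma$ and measurable graph in $\omega$, and for almost all $\omega$ its values are nonempty and convex. So $\Phi(\sigma)$ is convex, and it is nonempty by (F4).

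To see that $\Phi$ has closed graph, let $\sigma_n\to\sigma$ and let $f_n\in\Phi(\sigma_n)$ tend weakly to $f$. For almost all $\omega$, the sequence $f_n(\omega)$ is bounded and its cluster points lie in $\xi_\omega(\sigma)$, so its distance from this closed convex set tends to zero. The same then holds for the convex combinations $\tilde f_n(\omega)$ of (F3). Hence $f\in\Phi(\sigma)$.

\emph{The market.} For $x\in K$ let $d=\int x-\bar e$, and let $t$ be the point of $T$ nearest to $d$. The nearest point map is nonexpansive and fixes $0$, so $d$ and $t$ are continuous in $x$, and $|t|\le|d|\le R$. Let $\Gamma(x)$ be the set of $(y,r,p)\in Z_R\times Q$ such that
\begin{equation}\label{market}
\sum_jy_j-r=t,\qquad p\cdot t\ge p\cdot t'\ \text{ for all }t'\in T,\qquad p\cdot(d-t)=|d-t|.
\end{equation}
These conditions are preserved under limits and, for fixed $x$, are linear in $(y,r,p)$. So $\Gamma$ has closed graph and convex values. To find a point of $\Gamma(x)$, take any $(y,r)\in Y\times D$ with $\sum_jy_j-r=t$. Take $p=0$ if $d=t$, and $p=(d-t)/|d-t|$ otherwise. This $p$ supports $T$ at $t$, and it lies in $Q$ because $t-D\subset T$.

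\emph{The fixed point.} By (F1) there is $\sigma=(x,y,r,p)\in S$ with $x\in\Phi(\sigma)$ and $(y,r,p)\in\Gamma(x)$. Since $\sum_jy_j-r$ maximizes $p$ over $\sum_jY_j-D$, (i) holds. By Assumption \ref{survival}(ii) and \eqref{cheap} with $v=0$, we have $\underline w_\omega\le w_\omega$ almost everywhere. Hence
\[
p\cdot x(\omega)\le q\cdot x(\omega)\le m_\omega\le w_\omega+1-|p|\quad\text{a.e.}
\]
Integrating, and using $p\cdot r=0$ and \eqref{market}, we get
\[
|d-t|=p\cdot(d-t)\le1-|p|.
\]
If $d\ne t$, the equality forces $|p|=1$, and then the inequality fails. So $d=t$. Since $X_\omega+D=X_\omega$, this gives (ii). It follows that $|y_j|\le c$ for all $j$, so $\underline w_\omega\le w_\omega\le g(\omega)$ and $m_\omega=w_\omega+1-|p|$ almost everywhere. This gives (iii).
\end{proof}

\subsection{Removing the Floor}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x^n,y^n,r^n,p^n)$ be given by Lemma \ref{floor} for $\delta=1/n$, and let $q^n$ be its consumer price. We claim that for some $n$, $p^n_h>1/n$ for every good $h$.

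Suppose not. Along a subsequence, $p^n_h\le1/n$ for one fixed good $h$, and $(y^n,p^n)\to(y,p)\in Y\times Q$. Then $q^n\to p$, $p_h=0$, and each $y_j$ maximizes profit at $p$. The functions $x^n$ are nonnegative and $\int x^n\le\bar e+\sum_jy^n_j$, so Fatou's lemma gives $\liminf_n|x^n(\omega)|<\infty$ almost everywhere. Fix one $\omega\in\Omega_h$ at which this holds and at which Lemma \ref{floor}(iii) holds for all $n$. Along a further subsequence,
\[
x^n(\omega)\to a\in X_\omega,\qquad P_\omega(x^n+r^n,y^n,\hat q^n)\to(X_\omega,\succ).
\]
Put $m=w_\omega(y,p)+1-|p|$. Since $\xi$ has closed graph, $a\in\xi((X_\omega,\succ),p,m)$.

By Lemma \ref{floor}(ii) and (U), $a+\one_h\succ a$. Also $p\cdot(a+\one_h)=p\cdot a\le m$. By Assumption \ref{survival}(i) and \eqref{cheap}, with $v=-\eta p$ and $\eta>0$ small, there is $b\in X_\omega$ with
\[
p\cdot b\le w_\omega(y,p)-\eta|p|^2<m.
\]
The last inequality holds for $p=0$ too, since then $1-|p|=1$. Moving $a+\one_h$ slightly toward $b$ gives a bundle that is preferred to $a$ and costs less than $m$. This contradicts $a\in\xi((X_\omega,\succ),p,m)$ and proves the claim.

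Fix $n$ as in the claim and drop the index. Then $q=p$, and $p\cdot r=0$ gives $r=0$. So $(x,y)\in\cF$. By (b), almost no consumer is satiated at $x(\omega)$, and Lemma \ref{floor}(iii) gives
\[
p\cdot x(\omega)=w_\omega(y,p)+1-|p|\quad\text{a.e.}
\]
Integrating and using feasibility yields $|p|=1$. Thus, for almost all $\omega$, the bundle $x(\omega)$ costs $w_\omega(y,p)$, and no bundle preferred to it under $P_\omega(x,y,\hat p)$ costs less.

Finally, $p_s>0$. By Assumption \ref{survival}(ii) and \eqref{cheap} with $v=-\eta\one_s$, almost every consumer has a bundle $b\in X_\omega$ with $p\cdot b<w_\omega(y,p)$. A preferred bundle costing exactly $w_\omega(y,p)$ could be moved slightly toward $b$ to give a preferred bundle costing less, so there is none. Rescaling $p$ changes neither budget sets nor profit maximizers. Hence $(x,y,\hat p)$ is an equilibrium.
\end{proof}

\section{Sufficient Conditions for Uniform Desirability}

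\begin{proof}[Proof of Proposition \ref{auto}]
(i) Given $(x,y)\in\cF$, replace the goods coordinates of $x$ by their averages on each cell of positive measure. This changes neither feasibility nor the preferences of consumers in $\Omega_0$. By Lemma \ref{compact}, $y$ lies in a fixed compact set, so the averages are bounded by a fixed constant. The bads coordinates are bounded by $\psi$. By (F2), the pairs so obtained have weakly compact closure $F$ in $L^1_+\times Y$. Every pair in $F$ clears markets, so $F\subset\cO_\epsilon$ for all $\epsilon>0$. For $h$ and $\omega$ as in Assumption \ref{bads}(iii), $P_\omega(F\times\Delta)$ is then a compact subset of $M_h$ that contains $P_\omega(\cF\times\Delta)$.

(ii) Let $(X_\omega,\succ)$ be a limit of preferences with such utilities $u_n$. If $a+\eta\one_h\not\succ a$ for some $a\in X_\omega$ and $\eta>0$, closed convergence gives $b_n\to a+\eta\one_h$ and $a_n\to a$ with $u_n(b_n)\le u_n(a_n)$. But
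\[
u_n(b_n)-u_n(a_n)\ge\beta\eta-|b_n-a_n-\eta\one_h|,
\]
and the right side is positive for large $n$.
\end{proof}

\end{document}
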